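\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\ac}{ac}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\title{Extending partial orders definable in dp-minimal ordered structures}
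\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{2020 Mathematics Subject Classification.} 03C64 (Primary), 03C45, 06A06, 12J15 (Secondary).}

\begin{abstract}
Ramakrishnan and Steinhorn proved that partial orders definable in weakly o-minimal structures extend to definable total orders. We show that their theorem does not generalize to totally ordered NIP structures, nor even to $\omega$-categorical dp-minimal ones. We also identify the obstruction: in a dp-minimal totally ordered structure, all interpretable partial orders have interpretable total extensions if and only if algebraic and definable closure of imaginaries coincide over the structure. We deduce that such extensions exist in every dp-minimal ordered field, and show that the criterion fails in dp-rank two.
\end{abstract}

\section{Introduction}

By Szpilrajn's theorem~\cite{szp}, every partial order is contained in a total order. In this paper we study when this can be done definably. A totally ordered structure $\MM=(M,<,\ldots)$ has the \emph{order extension property} (OE) if every definable partial order on a subset of any $M^n$ extends to a definable total order. Macpherson and Steinhorn~\cite{ms} obtained such extensions for o-minimal $\MM$ and $n=1$. Ramakrishnan and Steinhorn~\cite{rs} obtained them for all $n$ in several classes of structures, including the weakly o-minimal and the quasi-o-minimal ones. For a description of definable total orders in the weakly quasi-o-minimal setting, see~\cite{mt}.

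Some hypothesis on $\MM$ is necessary. The classical counterexample is the generic partial order together with an unrelated generic total order, which underlies Mathias' proof~\cite{mathias} that the ordering principle does not imply the order extension principle. That structure has the independence property. The work of Ramakrishnan and Steinhorn leaves open whether every totally ordered NIP structure has OE, and in particular whether this is so under dp-minimality, the standard common generalization of the minimality conditions above.

We answer both questions in the negative (Theorem~\ref{thm:counter}). Our main result (Theorem~\ref{thm:main}) shows that, in the dp-minimal case, any failure is caused by a finite set of imaginaries that has a nontrivial symmetry. It also shows that the definable forms of the ordering principle and the order extension principle are equivalent in this case.

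Section~\ref{sec:def} fixes terminology. Section~\ref{sec:main} contains the proof of the main result. In Section~\ref{sec:counter} we construct dp-minimal totally ordered structures without OE. In Section~\ref{sec:fields} we apply the main result to prove that all dp-minimal ordered fields, such as $\R((t))$, have OE (Theorem~\ref{thm:fields}). Lastly, in Section~\ref{sec:two} we show that the main result does not extend to dp-rank two (Theorem~\ref{thm:two}).

\section{Definitions}\label{sec:def}

Throughout, $\MM=(M,<,\ldots)$ is an infinite structure expanding a total order and $\UU=(U,<,\ldots)\succ\MM$ is a monster model. ``Definable'' allows parameters, and ``interpretable'' means definable in $\UU^{\eq}$ or $\MM^{\eq}$, according to context. We identify a definable family of sets or functions with the interpretable set of canonical parameters of its members. Orders are strict.

An \emph{ict-pattern of depth $d$} consists of formulas $\phi_i(x,y_i)$, for $i<d$, where $x$ is a single variable, and tuples $b_{ij}$, for $i<d$ and $j<\omega$, with the following property. For each $\eta\in\omega^d$ there is $a_\eta\in U$ such that $\phi_i(a_\eta,b_{ij})$ holds exactly when $j=\eta(i)$. The \emph{dp-rank} of $\MM$ is at most $d$ if there is no ict-pattern of depth $d+1$, and $\MM$ is \emph{dp-minimal} if its dp-rank is at most $1$.

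\begin{fact}[see {\cite[Section 1]{simon}}, {\cite[Section 2]{jsw}}]\label{fact:inp}
A dp-minimal structure is NIP and inp-minimal. The latter means that there are no sequences $(Y_i)_{i<\omega}$ and $(J_j)_{j<\omega}$ of uniformly definable subsets of $U$, both $l$-inconsistent for some $l$, such that $Y_i\cap J_j\neq\emptyset$ for all $i,j$.
\end{fact}

\begin{definition}
A \emph{cut} is a definable initial segment $C\subsetneq U$, possibly empty. The sets
\[
I(C,u)=\{t\in U\setminus C : t\leq u\},\qquad u\in U\setminus C,
\]
form a downward directed family of nonempty sets. A property holds \emph{near $C$} if it holds throughout some $I(C,u)$. Two subsets of $U$ have the same \emph{germ} at $C$ if they agree near $C$. The germs at $C$ form a Boolean algebra, and we call those of $\emptyset$ and $U$ \emph{trivial}.

We say that $\MM$ is \emph{germ-finite} if the members of any definable family of subsets of $U$ have only finitely many germs at each cut.
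\end{definition}

\begin{remark}\label{rem:convex}
Every convex set $S\subseteq U$, definable or not, has trivial germ at every cut $C$. Indeed, if $S$ meets every $I(C,t)$, then it contains $I(C,u)$ for any $u\in S\setminus C$. Hence Boolean combinations of convex sets have trivial germs as well.
\end{remark}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $\MM$ is dp-minimal, or more generally germ-finite, and let $A\subseteq M$. The following are equivalent.
\begin{enumerate}[(1)]
\item\label{i:ext} Every $A$-interpretable partial order extends to an $A$-interpretable total order.
\item\label{i:ord} Every $A$-interpretable set admits an $A$-interpretable total order.
\item\label{i:acl} $\acl^{\eq}(B)=\dcl^{\eq}(B)$ for every small set $B$ with $A\subseteq B\subseteq U^{\eq}$.
\item\label{i:germ} If $\sigma\in\Aut(\UU/A)$ fixes a cut $C$ setwise, then $X$ and $\sigma(X)$ have the same germ at $C$ for every definable $X\subseteq U$.
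\end{enumerate}
If these conditions hold for some $A\subseteq M$, then $\MM$ has OE.
\end{theorem}

The proof uses three lemmas. The first is a variant of finiteness results of Simon~\cite[Lemma 2.10]{simon} and of Jahnke, Simon and Walsberg~\cite[Section 3]{jsw}. We give the argument in the form that we need.

\begin{lemma}\label{lem:germs}
If $\MM$ is dp-minimal, then it is germ-finite.
\end{lemma}

\begin{proof}
Suppose that a definable family $\{X_b\}$ has infinitely many germs at a cut $C$. Then $U\setminus C$ has no least element, since otherwise there would be only two germs at $C$. By Ramsey's theorem and compactness there is an indiscernible sequence $(b_i)_{i<\omega}$ such that the sets $X_{b_i}$ have pairwise distinct germs at $C$. Put $Y_i=X_{b_{2i}}\mathbin{\triangle}X_{b_{2i+1}}$. Each $Y_i$ meets each $I(C,u)$. By NIP, the number of alternations in the truth value of $t\in X_{b_i}$ is bounded independently of $t$, so $(Y_i)_{i<\omega}$ is $l$-inconsistent for some $l$.

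Fix $n$ and $u_0\notin C$. Given $u_j\notin C$, choose a point of $Y_i\cap I(C,u_j)$ for each $i\leq n$, and let $u_{j+1}\notin C$ be smaller than all of these points. The intervals $(u_{j+1},u_j]$ are pairwise disjoint, and each meets each of $Y_0,\ldots,Y_n$. As $n$ is arbitrary, compactness yields a contradiction with Fact~\ref{fact:inp}.
\end{proof}

In the next two lemmas we assume that $\MM$ is germ-finite and satisfies condition~(\ref{i:germ}) with $A=\emptyset$.

\begin{lemma}\label{lem:atoms}
Let $\{X_b\}$ be a nonempty $\emptyset$-definable family of subsets of $U$ and let $\CC$ be a $\emptyset$-definable family of cuts. For $C\in\CC$, let $\BB_C$ be the finite Boolean algebra generated by the germs of the sets $X_b$ at $C$. Then
\[
P=\{(C,\alpha): C\in\CC,\ \alpha\text{ is an atom of }\BB_C\}
\]
is $\emptyset$-interpretable, and it has a $\emptyset$-interpretable total order $\sqsubset$ such that $(C,\alpha)\sqsubset(C',\alpha')$ whenever $C\subsetneq C'$.
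\end{lemma}

\begin{proof}
By compactness there is $m$ such that the sets $X_b$ have at most $m$ germs at each $C\in\CC$. Let $\{Y_d\}$ be the $\emptyset$-definable family of all intersections of $m$ sets, each of which is some $X_b$ or its complement. Every atom of $\BB_C$ is the germ of some $Y_d$. The germ of $Y_d$ is an atom exactly when it is nonzero and is contained in or disjoint from the germ of each $X_b$. This is a first-order condition on $(C,d)$, and equality of germs is first-order too. So $P$ is $\emptyset$-interpretable.

By~(\ref{i:germ}), each $(C,\alpha)\in P$ is fixed by every automorphism that fixes $C$, and so is definable over the canonical parameter of $C$. It therefore lies in the image of a $\emptyset$-definable partial section of the projection $P\to\CC$. By compactness finitely many such images cover $P$. Hence $P$ has a partition into $\emptyset$-definable sets $P_1,\ldots,P_r$, on each of which the projection is injective. We order $P$ first by inclusion of cuts, and then by the index of the part.
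\end{proof}

\begin{lemma}\label{lem:functions}
Let $(L,<_L)$ be a $\emptyset$-interpretable total order and let $\FF$ be a $\emptyset$-definable family of functions $U\to L$. The pointwise partial order on $\FF$ extends to a $\emptyset$-interpretable total order.
\end{lemma}

\begin{proof}
We may assume that $|\FF|\geq2$. For $f,g\in\FF$ put
\begin{align*}
X_{f,g}&=\{t\in U: f(t)<_L g(t)\},\\
C_{f,g}&=\{t\in U: f(s)=g(s)\text{ for all }s\leq t\}.
\end{align*}
If $f\neq g$, then $C_{f,g}$ is a cut. Apply Lemma~\ref{lem:atoms} to the families $\{X_{f,g}\}$ and $\CC=\{C_{f,g}:f\neq g\}$.

For $p=(C,\alpha)\in P$, write $f<_p g$ if $\alpha$ is contained in the germ of $X_{f,g}$ at $C$. Write $f\sim_p g$ if neither $f<_p g$ nor $g<_p f$. Since $\alpha$ is an atom, for every finite $\FF_0\subseteq\FF$ there is a point $t$ such that
\[
f<_p g\iff f(t)<_L g(t)\qquad\text{for all }f,g\in\FF_0.
\]
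It follows that $\sim_p$ is an equivalence relation whose classes are totally ordered by $<_p$.

We claim that, if $f\neq g$, then there is a $\sqsubset$-least $p$ with $f\not\sim_p g$. If $C\subsetneq C_{f,g}$, then $f$ and $g$ agree on $I(C,u)$ for any $u\in C_{f,g}\setminus C$, so $f\sim_p g$ for all $p$ lying over $C$. Now let $C=C_{f,g}$. For each $u\notin C$ there is $s\leq u$ with $f(s)\neq g(s)$, and necessarily $s\notin C$. So the germ of $X_{f,g}\cup X_{g,f}$ is a nonzero element of $\BB_C$, and it contains an atom. As $\BB_C$ is finite, the claim follows. Denote the least such $p$ by $p(f,g)$.

Define $f\lhd g$ if $f\neq g$ and $f<_{p(f,g)}g$. This relation is $\emptyset$-interpretable, and for $f\neq g$ exactly one of $f\lhd g$ and $g\lhd f$ holds. Suppose that $f\lhd g\lhd h$, and let $p$ be the smaller of $p(f,g)$ and $p(g,h)$. Then $f\sim_q g\sim_q h$ for all $q\sqsubset p$, while $f<_p h$. Thus $f\lhd h$, and $\lhd$ is a total order. Finally, if $f\neq g$ and $f\leq_L g$ pointwise, then $X_{g,f}=\emptyset$, so $g<_p f$ fails for all $p$ and hence $f\lhd g$.
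\end{proof}

We can now prove the theorem. The reduction to families of sets and the induction on fibers follow Ramakrishnan and Steinhorn~\cite{rs}, who also compare sets at their first difference. Lemma~\ref{lem:functions} makes this comparison possible when the difference changes sign arbitrarily close to a cut.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:germs} it suffices to treat germ-finite $\MM$. After naming constants we may assume that $A=\emptyset$.

For (\ref{i:ext})$\Rightarrow$(\ref{i:ord}), extend the empty order. For (\ref{i:ord})$\Rightarrow$(\ref{i:acl}), note that each element of a finite $B$-definable subset of a totally ordered sort is $B$-definable.

(\ref{i:acl})$\Rightarrow$(\ref{i:germ}). Write $X=X_b$ and $C=C_c$, where $\{X_b\}$ and $\{C_c\}$ are $\emptyset$-definable families of sets and of cuts. Declare $(b,c)$ and $(b',c')$ equivalent if $C_c=C_{c'}$ and the sets $X_b$ and $X_{b'}$ have the same germ at this cut. By germ-finiteness the class of $(b,c)$ is algebraic over the canonical parameter of $C$. By~(\ref{i:acl}) it is definable over that parameter, so it is fixed by $\sigma$.

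(\ref{i:germ})$\Rightarrow$(\ref{i:ext}). We show by induction on $n$ that, on any $\emptyset$-definable family of subsets of $U^n$, proper inclusion extends to a $\emptyset$-interpretable total order. For $n=0$ inclusion is already total. Given a family of subsets $X$ of $U\times U^n$, let $L$ be the family of all their fibers $X_t$, for $t\in U$, ordered by the inductive hypothesis. Identify $X$ with the function $t\mapsto X_t$ from $U$ to $L$. If $X\subseteq X'$, then $X_t\leq_L X'_t$ for all $t$. So Lemma~\ref{lem:functions} provides the required order.

Now let $(S,\prec)$ be a $\emptyset$-interpretable partial order, and let $\pi:D\to S$ be a $\emptyset$-definable surjection with $D\subseteq U^n$. The map $x\mapsto\pi^{-1}(\{y:y\preceq x\})$ is injective and carries $\prec$ to proper inclusion. Pulling back the total order on its image proves~(\ref{i:ext}).

For the last assertion, condition~(\ref{i:acl}) for $A$ implies condition~(\ref{i:acl}) for $M$. This gives condition~(\ref{i:ext}) for $M$, which includes OE.
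\end{proof}

\begin{corollary}
Every dp-minimal totally ordered structure that eliminates imaginaries has OE.
\end{corollary}

\begin{proof}
Since $U^n$ is ordered lexicographically, a real tuple that is algebraic over a set is definable over it. So condition~(\ref{i:acl}) holds.
\end{proof}

\begin{remark}\label{rem:wqom}
Suppose that $\MM$ is weakly quasi-o-minimal, that is, every definable subset of $U$ is a Boolean combination of convex sets and $\emptyset$-definable sets. By Remark~\ref{rem:convex}, the germ of any definable set is that of a $\emptyset$-definable set. This gives condition~(\ref{i:germ}), and by saturation it also gives germ-finiteness. So Theorem~\ref{thm:main} applies to these structures. It also applies when $<$ is a well-order, since then all germs are trivial.
\end{remark}

\section{Failure of order extension in dp-minimal structures}\label{sec:counter}

Theorem~\ref{thm:main} concerns imaginaries, so the failure of its conditions does not by itself refute OE. In this section we refute OE using a partial order on the universe of the structure.

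\begin{theorem}\label{thm:counter}
For each $k\geq2$ there is a countable structure $\MM_k=(M,<,\prec)$, where $<$ is a total order and $\prec$ is a partial order on $M$, with the following properties.
\begin{enumerate}[(1)]
\item $\MM_k$ is $\omega$-categorical and dp-minimal, and hence NIP.
\item Every partial order on $M$ that extends $\prec$ and is definable with parameters has an antichain of size $k$.
\end{enumerate}
In particular, no structure elementarily equivalent to $\MM_k$ has OE.
\end{theorem}

We bound dp-rank by the usual method of counting types (compare~\cite{dgl}).

\begin{lemma}\label{lem:count}
Let $\MM$ be a countable structure in a finite language and let $G\leq\Aut(\MM)$. Suppose that, for nonempty finite $B\subseteq M$, the pointwise stabilizer of $B$ in $G$ has $O(|B|^d)$ orbits on $M$. Then $\MM$ is $\omega$-categorical and has dp-rank at most $d$.
\end{lemma}

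\begin{proof}
By induction on $n$, the group $G$ has finitely many orbits on $M^n$, so $\MM$ is $\omega$-categorical by the Ryll-Nardzewski theorem. Suppose that there is an ict-pattern of depth $d+1$. For each $m$, a copy of its first $m$ columns, with the corresponding witnesses $a_\eta$, can be found in $\MM$. This gives $m^{d+1}$ elements with distinct types over a set of size $O(m)$, which is impossible for large $m$.
\end{proof}

Our construction uses a colored version of the classical homogeneous structure on the leaves of binary trees (see~\cite{cameron}). Fix $k\geq2$. A \emph{$k$-tree} is a finite rooted tree in which every internal vertex has exactly two children, a left one and a right one, together with a coloring $c$ of all vertices, including the leaves, by $\{1,\ldots,k\}$. Write $x\wedge y$ for the nearest common ancestor of leaves $x$ and $y$. We regard a $k$-tree as a relational structure on its set of leaves, with the following relations:
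\begin{enumerate}[(i)]
\item the left-to-right order $<$;
\item the ternary relation ``$z$ lies in the subtree rooted at $x\wedge y$'';
\item for each color $i$, the relations $c(x)=i$ and $c(x\wedge y)=i$.
\end{enumerate}
These relations determine the $k$-tree. The substructure on a set of leaves is the $k$-tree whose vertices are those leaves and their pairwise meets. We also allow the empty structure.

\begin{lemma}\label{lem:fraisse}
The $k$-trees form a Fra\"iss\'e class. A $k$-tree with $n\geq1$ leaves has at most $2k^2(2n-1)$ one-point extensions, up to isomorphism over it.
\end{lemma}

\begin{proof}
Every one-point extension of a nonempty $k$-tree is obtained as follows. Choose one of its $2n-1$ vertices $w$. Insert a new vertex between $w$ and its parent, or as a new root if $w$ is the root. Attach a new leaf to this vertex on the left or on the right, and color the two new vertices. This gives the bound.

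Two such extensions are amalgamated by carrying out both insertions, one above the other if they use the same $w$. Over the empty structure, two leaves are amalgamated by giving them a common root. As the class is hereditary, amalgamation and joint embedding follow by induction.
\end{proof}

Let $\NN$ be the Fra\"iss\'e limit, with universe $N$. For each color $i$ and distinct $x,y\in N$, set
\[
x<_i y\iff
\begin{cases}
x<y &\text{if } c(x\wedge y)\neq i,\\
y<x &\text{if } c(x\wedge y)= i.
\end{cases}
\]
On any finite subset of $N$, this is the left-to-right order obtained after exchanging the children of every internal vertex of color $i$. So $<_i$ is a total order. Now define
\[
x\prec y\iff c(x)=c(y)=i\text{ and }x<_i y\text{ for some }i.
\]
Thus $(N,\prec)$ consists of $k$ mutually incomparable chains, one of each color.

\begin{lemma}\label{lem:maximal}
The only partial order on $N$ that extends $\prec$ and is invariant under $\Aut(N,<,\prec)$ is $\prec$ itself.
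\end{lemma}

\begin{proof}
Let $\lhd$ be such an order and suppose that it differs from $\prec$. Since each color class is a $\prec$-chain, there are $x\lhd y$ with $c(x)=i$, $c(y)=j$ and $i\neq j$.

The class of $k$-trees is closed under exchanging the colors $i$ and $j$. By uniqueness of the Fra\"iss\'e limit, there is a bijection $h$ of $N$ that preserves $<$ and exchanges the colors $i$ and $j$, both on points and on meets, while keeping the other colors. Then $h$ preserves $\prec$, and so it preserves $\lhd$. Put $x'=h(y)$ and $y'=h(x)$. We have $c(x')=i$, $c(y')=j$ and $y'\lhd x'$.

Form the $k$-tree with a root of color $j$, whose left subtree is the tree on $\{x',y'\}$ and whose right subtree is a copy of the tree on $\{x,y\}$. Embed it in $\NN$ over $\{x',y'\}$, and let $x''$ and $y''$ be the images of the copies of $x$ and $y$. By homogeneity some automorphism of $\NN$ takes $(x,y)$ to $(x'',y'')$, so $x''\lhd y''$.

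Now $x'<x''$ and $y'<y''$, and both pairs meet at the root, which has color $j$. Hence $x'<_i x''$ and $y''<_j y'$, that is, $x'\prec x''$ and $y''\prec y'$. We obtain the cycle
\[
x'\lhd x''\lhd y''\lhd y'\lhd x',
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $M=\Q\times N$ with the lexicographic order $<$, and put $(q,x)\prec(q',y)$ if $q=q'$ and $x\prec y$. We call the sets $\{q\}\times N$ \emph{blocks}.

The wreath product $G=\Aut(\NN)\wr\Aut(\Q,<)$ acts on $\MM_k$ by automorphisms. Suppose that a nonempty finite set $B$ meets $r$ blocks, in $n_1,\ldots,n_r$ points. Its pointwise stabilizer has $k(r+1)$ orbits outside these blocks. By Lemma~\ref{lem:fraisse} and homogeneity, it has at most $n_s+2k^2(2n_s-1)$ orbits in the $s$th block. The total is $O(|B|)$, so (1) follows from Lemma~\ref{lem:count}.

Let $\lhd$ be a definable partial order extending $\prec$, and choose a block that contains none of its parameters. Any automorphism of $(N,<,\prec)$, acting on this block and extended by the identity elsewhere, is an automorphism of $\MM_k$ that fixes the parameters. By Lemma~\ref{lem:maximal}, the orders $\lhd$ and $\prec$ agree on the block. So $k$ points of distinct colors in the block form an antichain, which proves (2).

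Finally, the existence of parameters for which a given formula defines a total extension of $\prec$ is expressed by a sentence, and this sentence is false in $\MM_k$.
\end{proof}

\begin{remark}
The failure of condition~(\ref{i:germ}) of Theorem~\ref{thm:main} is visible in this example. At the cut formed by the points below a block, the $k$ chains of that block have distinct germs, and these are permuted by the maps $h$ in the proof of Lemma~\ref{lem:maximal}.
\end{remark}

\section{An application to ordered fields}\label{sec:fields}

In this section $\MM$ is a dp-minimal ordered field with no further structure. These fields were classified by Jahnke, Simon and Walsberg~\cite{jsw}, and they include $\R((t))$ with either of its orders.

\begin{theorem}\label{thm:fields}
Every partial order interpretable in a dp-minimal ordered field extends to an interpretable total order. In particular, dp-minimal ordered fields have OE.
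\end{theorem}

Let $v$ be the natural valuation on $U$, whose valuation ring is the convex hull of $\mathbb{Z}$, and let $\Gamma$ be its value group. We use the following results.

\begin{fact}[{\cite[Section 6 and the proof of Proposition 5.1]{jsw}}]\label{fact:jsw}
The valuation $v$ is henselian with residue field $\R$, and $\Gamma/n\Gamma$ is finite for all $n\geq1$. Every subset of $\Gamma$ definable in the ordered group $\Gamma$ is, for some $n$, a Boolean combination of convex sets and cosets of $n\Gamma$.
\end{fact}

By Hensel's lemma, the group $H$ of positive units of the valuation ring is divisible. So, for even $n$, the group $U^{\times n}$ of nonzero $n$th powers equals $\{y>0: v(y)\in n\Gamma\}$ and has finite index in $U^\times$. In particular, $<$ is definable with parameters in the field. Divisibility of $H$ also gives a homomorphic section $s:\Gamma\to U^{>0}$ of $v$. The residue of $y/s(v(y))$ defines an angular component $\ac(y)\in\R^\times$, which has the same sign as $y$. Put $\rv(y)=(\ac(y),v(y))$ for $y\neq0$, and $\rv(0)=0$. For $y\neq 0$ we have $\rv(y')=\rv(y)$ if and only if $v(y'-y)>v(y)$.

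The next two statements hold because $v$ is henselian of residue characteristic zero.

\begin{fact}\label{fact:rv}
\leavevmode
\begin{enumerate}[(i)]
\item \textup{(Flenner~\cite[Section 5]{flenner})} For each $X\subseteq U$ definable in $(U,v)$ there are $a_1,\ldots,a_m\in U$ such that the truth value of $x\in X$ depends only on $\rv(x-a_1),\ldots,\rv(x-a_m)$.
\item \textup{(Pas~\cite{pas})} Each subset of $\R\times\Gamma$ definable in $(U,v,\ac)$ is a finite union of products of a semialgebraic subset of $\R$ and a set definable in the ordered group $\Gamma$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:fieldgerm}
Let $X\subseteq U$ be definable in $\UU$, with nontrivial germ at a cut $C$. Then there are $a\in U$, an even $n\geq2$ and a union $Z$ of cosets of $U^{\times n}$ such that $v(x-a)$ is not constant near $C$ and $X$ has the same germ at $C$ as $a+Z$.
\end{lemma}

\begin{proof}
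Since there is a nontrivial germ at $C$, the set $U\setminus C$ has no least element. Take $a_1,\ldots,a_m$ as in Fact~\ref{fact:rv}(i). The sets $\{x:v(x-a_i)>v(x-a_j)\}$ are convex. So, by Remark~\ref{rem:convex}, some $a\in\{a_1,\ldots,a_m\}$ satisfies $v(x-a)\geq v(x-a_i)$ for all $i$ and all $x$ near $C$. Likewise, $x-a$ has a constant nonzero sign $\varepsilon$ near $C$, and hence $v(x-a)$ is monotone near $C$.

For $x$ near $C$ and any $x'$, the equality $\rv(x'-a)=\rv(x-a)$ implies that $\rv(x'-a_i)=\rv(x-a_i)$ for all $i$. Therefore, if
\[
D=\{\xi\in\R^\times\times\Gamma : a+\rv^{-1}(\xi)\subseteq X\},
\]
then near $C$ we have
\begin{equation}\label{eq:D}
x\in X\iff\rv(x-a)\in D.
\end{equation}
The set $D$ is a finite union of products as in Fact~\ref{fact:rv}(ii). If $v(x-a)$ were constant near $C$, then $\ac(x-a)$ would be monotone near $C$, and the germ of $X$ would be trivial. So $v(x-a)$ is not constant near $C$.

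Let $\lambda\in H$ act on $U$ by $x\mapsto a+\lambda(x-a)$. The orbit of $x\neq a$ is the convex set of all $x'$ such that $x'-a$ has the same sign and valuation as $x-a$. For $u$ near $C$ put
\[
W_u=\{x\in I(C,u): v(x-a)\neq v(u-a)\}.
\]
As $v(x-a)$ is monotone and not constant near $C$, each $W_u$ contains some $I(C,u')$. The orbit of a point $x\in W_u$ does not contain $u$. Nor does it meet $C$, as it would then contain $I(C,x)$. Thus $W_u$ is $H$-invariant, and it follows that $H$ acts on germs at $C$.

The sets $a+\lambda(X-a)$, for $\lambda\in U^\times$, form a definable family in $\UU$. So, by Lemma~\ref{lem:germs}, the germ of $X$ has a finite $H$-orbit. A divisible abelian group has no proper subgroup of finite index, and hence $H$ fixes this germ.

There are only finitely many distinct fibers $D_r\subseteq\Gamma$ with $r$ of sign $\varepsilon$, say $D_{r_1},\ldots,D_{r_l}$. Choose $\lambda_j\in H$ with residue $r_j/r_1$. Choose $u$ such that \eqref{eq:D} holds on $W_u$ and $X\cap W_u$ is invariant under $\lambda_1,\ldots,\lambda_l$. Given $x\in W_u$, put $\gamma=v(x-a)$. Some point $x_1\in W_u$ has $\rv(x_1-a)=(r_1,\gamma)$, and applying $\lambda_j$ to it shows that $\gamma\in D_{r_1}$ if and only if $\gamma\in D_{r_j}$. Hence, near $C$,
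\[
x\in X\iff v(x-a)\in D_{r_1}.
\]
By Fact~\ref{fact:jsw}, Remark~\ref{rem:convex} and the monotonicity of $v(x-a)$, we may replace $D_{r_1}$ here by a union $\Delta$ of cosets of $n\Gamma$, with $n$ even. Let $Z$ be the set of $y$ of sign $\varepsilon$ with $v(y)\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
We verify condition~(\ref{i:germ}) of Theorem~\ref{thm:main} with $A=M$. Let $\sigma\in\Aut(\UU/M)$ fix a cut $C$, and let $X$ be definable. Trivial germs are fixed by $\sigma$, so we may take $a$, $n$ and $Z$ as in Lemma~\ref{lem:fieldgerm}. Each of the finitely many cosets of $U^{\times n}$ meets $M$, so $\sigma(Z)=Z$. Thus $\sigma(X)$ has the germ of $a'+Z$, where $a'=\sigma(a)$. We may assume that $a'\neq a$, and we put $\delta=v(a-a')$.

Since $\sigma$ preserves the natural valuation ring, neither $v(x-a)$ nor $v(x-a')$ is constant near $C$. The sets defined by $v(x-a)=\delta$ and by $v(x-a')=\delta$ are finite unions of convex sets, so both are empty near $C$. If $v(x-a)\neq v(x-a')$, then the smaller of the two equals $\delta$, and if they are equal, then they are at most $\delta$. So near $C$ we have $v(x-a)=v(x-a')<\delta$. Then $(x-a')/(x-a)$ has residue $1$ and is an $n$th power. It follows that $a+Z$ and $a'+Z$ agree near $C$.
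\end{proof}

\begin{remark}
Unless $\MM$ is real closed, it is not covered by Remark~\ref{rem:wqom}, even after naming the elements of $M$. Indeed, $\Gamma$ is then not divisible, so there is $n$ such that $a+U^{\times n}$ has nontrivial germ at $(-\infty,a]$ for every $a$. On the other hand, definable subsets of $U$ have finite boundary~\cite[Section 3]{jsw}, so $M$-definable sets have trivial germ at this cut whenever $a\notin M$.
\end{remark}

\section{Structures of dp-rank two}\label{sec:two}

We finish by showing that, beyond dp-rank one, finite symmetries are no longer the only obstruction.

\begin{theorem}\label{thm:two}
There is an $\omega$-categorical totally ordered structure of dp-rank two that satisfies conditions~(\ref{i:ord}) and~(\ref{i:acl}) of Theorem~\ref{thm:main} for every $A$, but does not have OE. Moreover, it defines a partial order all of whose definable extensions have an infinite antichain.
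\end{theorem}

Let $D$ be the Fra\"iss\'e limit of the finite sets with a total order and an unrelated cyclic order. Adjoin a new least element $*$, which takes no part in the cyclic order. Let $M=\Q\times(D\cup\{*\})$, and let $\MM$ consist of the lexicographic order, the ternary relation that gives the cyclic order within each block, and the function $o(q,x)=(q,*)$. We call the points $(q,*)$ \emph{markers}, and call a set \emph{closed} if it is closed under $o$. The group $\Aut(D)\wr\Aut(\Q,<)$ acts on $\MM$, and every isomorphism between finite closed sets extends to an element of it. The pointwise stabilizer of $n$ points has $O(n^2)$ orbits. By Lemma~\ref{lem:count}, $\MM$ is $\omega$-categorical and has dp-rank at most two.

\begin{lemma}\label{lem:ei}
Every $e\in M^{\eq}$ has the same stabilizer in $\Aut(\MM)$ as some finite tuple from $M$.
\end{lemma}

\begin{proof}
Call a finite closed set $B$ a \emph{support} if $\Aut(\MM/B)$ fixes $e$, and let $B$ be a support of least size. Since $B$ is totally ordered, it suffices to show that every automorphism $\sigma$ that fixes $e$ fixes $B$ setwise. Suppose instead that the support $B'=\sigma(B)$ differs from $B$.

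Choose $a\in B\setminus B'$, taking a non-marker if possible. If $a$ is a marker, then its block contains no point of $B'$, and hence no other point of $B$. In either case $B_0=B\setminus\{a\}$ is closed. We reach a contradiction by showing that $B_0$ is a support.

Let $\tau\in\Aut(\MM/B_0)$ and put $a'=\tau(a)$. We may assume that $a'\neq a$. We claim that there is $a''$ such that
\[
a''\equiv_{B_0\cup B'}a\qquad\text{and}\qquad a''\equiv_B a'.
\]
If $a$ is a marker, take a marker $a''$ on the same side of $a$ as $a'$, with no point of $B_0\cup B'$ in its block or between it and $a$. Otherwise $o(a)\in B_0$, so $a'$ lies in the block of $a$. In this case take a new point $a''$ of that block which is adjacent to $a$, relative to $B\cup B'$, in both the total and the cyclic order. In each order, place it on the same side of $a$ as $a'$, within the interval or arc determined by $B_0$ that contains $a$ and $a'$. If $B_0$ has no point on this circle, either side will do for the cyclic order. This proves the claim.

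Choose $\rho\in\Aut(\MM/B_0\cup B')$ with $\rho(a)=a''$, and $\mu\in\Aut(\MM/B)$ with $\mu(a'')=a'$. Both fix $e$, and $\mu\rho$ agrees with $\tau$ on $B$. Hence $\tau(e)=e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By $\omega$-categoricity, each sort of $\MM^{\eq}$ is a finite union of orbits. By Lemma~\ref{lem:ei}, each orbit is in $\emptyset$-definable bijection with a subset of some $M^n$, which we may order lexicographically. So every sort has a $\emptyset$-definable total order, and conditions~(\ref{i:ord}) and~(\ref{i:acl}) hold for every $A$.

Identify a pair $(a,b)$ of distinct non-markers in the same block with the closed arc from $a$ to $b$. Let $\lhd$ be a definable partial order on arcs that extends proper inclusion, and work in a block that contains none of its parameters. Suppose that $I\lhd J$ for two disjoint arcs in this block. Choose disjoint arcs $I'\supsetneq J$ and $J'\subsetneq I$ with four new endpoints. The endpoints of $(I',J')$ are in the same cyclic order as those of $(I,J)$, and by the extension property of $D$ we can choose them to be in the same total order as well. Then an automorphism that moves only this block takes $(I,J)$ to $(I',J')$. This gives
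\[
I\lhd J\lhd I'\lhd J'\lhd I,
\]
which is a contradiction. So infinitely many pairwise disjoint arcs in the block form an antichain for $\lhd$. In particular $\MM$ does not have OE. By Theorem~\ref{thm:main} it is not dp-minimal, so its dp-rank is exactly two.
\end{proof}

The antichains forced in Theorem~\ref{thm:counter} are finite, unlike those in Theorem~\ref{thm:two}. We do not know whether dp-minimality accounts for this difference.

\begin{question}
Does every partial order definable in a dp-minimal totally ordered structure extend to a definable partial order whose antichains have bounded finite size?
\end{question}

By Theorem~\ref{thm:counter}, such a bound could not be independent of the structure.

\end{document}
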